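# Asymptotic stability of the Bloch wall from a single monotonicity formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibrahim, Melcher and Shimizu proved that the Bloch wall of the undamped Landau–Lifshitz equation with Dzyaloshinskii–Moriya coupling $\varepsilon>0$ is asymptotically stable under symmetric perturbations that are small in $H^1$. We give a short, self-contained proof for every $\varepsilon>0$. In area-preserving coordinates, one explicit quadratic functional is monotone along the nonlinear flow, and its derivative controls the local $H^1$ norm. The proof uses no spectral theory and no dispersive estimates. Global existence and uniqueness are proved as well.

## 1. Introduction

Fix $\varepsilon>0$. For $m:\mathbb R_t\times\mathbb R_x\to\mathbb S^2$, consider
$$m_t=m\times h(m),\qquad h(m)=m''-2\varepsilon\, e_1\times m'+m_3e_3,\tag{1.1}$$
where a prime denotes $\partial_x$. The field $-h$ is the Euler–Lagrange expression of the energy density
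$$\rho(m)=\tfrac12|m'|^2-\varepsilon\, m'\cdot(e_1\times m)+\tfrac12(1-m_3^2).$$
The Bloch wall is the stationary solution
$$m_0=(0,b,p),\qquad b=\operatorname{sech}x,\qquad p=\tanh x .$$
Put $b_A(x)=b(x/A)$ and
$$\mathcal M=\{m:\mathbb R\to\mathbb S^2:\ m-m_0\in H^2\},\qquad \mathcal M_{\rm sym}=\{m\in\mathcal M:\ m_1,m_3\text{ odd},\ m_2\text{ even}\}.$$
A *solution* on a time interval $J$ is a map $m\in C(J;\mathcal M)$ satisfying (1.1). It then has $m_t\in C(J;L^2)$. We write $\|\cdot\|$ for the $L^2$ norm in $x$.

**Theorem.** *Let $\varepsilon>0$ and $A>0$. There are $\delta_0,C>0$, depending only on $\varepsilon$ and $A$, with the following property. If $m^{\rm in}\in\mathcal M_{\rm sym}$ and $\delta:=\|m^{\rm in}-m_0\|_{H^1}<\delta_0$, then (1.1) has a unique maximal solution with $m(0)=m^{\rm in}$. This solution is global, and*
$$\sup_{t\in\mathbb R}\|m(t)-m_0\|_{H^1}^2+\int_{\mathbb R}\Big(\|b_A\,\partial_x(m(t)-m_0)\|^2+\|b_A(m(t)-m_0)\|^2\Big)dt\le C\delta^2.\tag{1.2}$$
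*Moreover, $m(t)\to m_0$ locally uniformly in $x$ as $t\to\pm\infty$.*

### Previous results

The main theorem of Ibrahim, Melcher and Shimizu [IMS, Theorem 1.3] states, under the same hypotheses, that the solution is global and that the integral in (1.2) over $t>0$ is finite for a large $A$. To our knowledge theirs is the only proof so far. Its decay argument has four parts:

1. A virial estimate, which leaves a localized remainder uncontrolled.
2. A spectral analysis of the non-self-adjoint linearized operator, excluding internal modes, threshold resonances and embedded eigenvalues.
3. A resolvent bound via Jost solutions, together with Kato smoothing and Strichartz estimates based on work of Cuccagna–Maeda and Krieger–Schlag (see [IMS, §3]).
4. A bootstrap on two large spatial scales, in a second set of coordinates, which uses part 3 to bound the remainder in part 1.

Li, Wang and Zhao [LWZ] prove asymptotic stability and modified scattering for domain walls in a different model, with easy axis $e_1$, for perturbations in weighted Sobolev spaces of high order. Their result does not cover (1.1) with $\varepsilon>0$.

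### What is new

The new contribution is the proof: parts 1–4 are replaced by one differential inequality, Proposition 3. The arbitrary $A$, the bound $C\delta^2$ and the locally uniform convergence are by-products.

The linearization of (1.1) is $\dot u_1=-L_2u_2$, $\dot u_2=L_1u_1$, where
$$L_j=-\partial_x^2+U_j,\qquad U_2=1-2b^2,\qquad U_1=U_2+2\varepsilon b .$$
The obstacle to a direct virial estimate is the odd resonance $L_2p=p$. We use the weight
$$\varphi_0=\frac{x-\tanh x}{\tanh^2x},$$
for which the virial operator maps $p$ to $p/2$. The virial form of $L_2$ on odd functions is then a perfect square. The repulsive potential $2\varepsilon b$ gives local control of $u_1$, and a small cross term passes this control to $u_2$. Finally, in area-preserving coordinates the quasilinear terms produce only a cubic error involving $u$ and $u'$.

Several ideas are borrowed, although no result of the following papers is used.

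- The moving frame and the operators $L_j$ are those of [IMS].
- The exponential localization and inequality (4.4) follow Kowalczyk, Martel and Muñoz [KMM].
- Martel [M] uses an auxiliary functional to trade control of one component for control of the other.
- The weight solves $p^{-2}(p^2\varphi_0)'=1$, in analogy with the Morawetz multiplier of constant divergence on hyperbolic space of Ionescu and Staffilani [IS].
- The coordinates are the classical Holstein–Primakoff, or Lambert equal-area, coordinates [HP].

Below, constants $c,C$ depend only on $\varepsilon$ unless stated otherwise.

## 2. Canonical coordinates

Let $n=e_1\times m_0=(0,-p,b)$. The frame $(e_1,n,m_0)$ is orthonormal, $e_1\times n=-m_0$, and each frame vector $f$ satisfies $f'=b\,e_1\times f$. Write $m=w_1e_1+w_2n+w_3m_0$. Then
$$m'=w_1'e_1+w_2'n+w_3'm_0+b\,e_1\times m,\qquad e_1\times m=w_3n-w_2m_0,\qquad m_3=bw_2+pw_3 .$$
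Substituting and using $|w|=1$ gives
$$\rho(m)-\rho(m_0)=\tfrac12\big(|w'|^2+U_1w_1^2+U_2w_2^2\big)+(b-\varepsilon)(w_3w_2'-w_2w_3')-bp\,w_2w_3.\tag{2.1}$$

When $|m-m_0|\le1$, write $m=\Phi(x,u)$, where $u\in\mathbb R^2$ is defined by
$$(w_1,w_2)=\sqrt{1-|u|^2/4}\;u,\qquad w_3=1-|u|^2/2 .$$
The inverse is $u=\sqrt{2/(1+w_3)}\,(w_1,w_2)$. Pointwise,
$$|u|=|m-m_0|,\qquad |u|+|u'|\simeq|m-m_0|+|(m-m_0)'|.\tag{2.2}$$
Also, $m\in\mathcal M_{\rm sym}$ exactly when $u$ is odd and belongs to $H^2$.

Subtracting the total derivative $((b-\varepsilon)w_2)'=(b-\varepsilon)w_2'-bp\,w_2$ from (2.1) removes the terms linear in $u$. What remains is $H(x,u,u')$, where
$$H(x,u,q)=\tfrac12\big(|q|^2+U_1u_1^2+U_2u_2^2\big)+N(x,u,q).\tag{2.3}$$
Here $N$ is a finite sum of terms $\gamma(x)f(u)q^\alpha$ with $\gamma\in\{1,b,b^2,bp\}$, $|\alpha|\le2$, $f$ smooth, and $f(u)=O(|u|^{3-|\alpha|})$. Hence, for $|u|\le1$,
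$$|N|+b^{-1}|N_x|+|u||N_u|+(|u|+|q|)|N_q|\le C|u|\big(|u|^2+|q|^2\big).\tag{2.4}$$

Neither $\rho(m_0)$ nor a total derivative contributes to the Euler–Lagrange expression. So the chain rule gives
$$E_j:=H_{u_j}-(H_{q_j})'=-h(m)\cdot\Phi_{u_j}.\tag{2.5}$$
In polar coordinates $u=(r\cos\theta,r\sin\theta)$, the area element of the sphere is $|dw_3\,d\theta|=r\,dr\,d\theta$. Thus $\Phi(x,\cdot)$ preserves area, and $m\cdot(\Phi_{u_1}\times\Phi_{u_2})=-1$, the sign being read off at $u=0$. For a solution of (1.1), $m\times m_t$ is the tangential part of $-h$. Therefore $E_j=m\cdot(m_t\times\Phi_{u_j})$, that is,
$$\dot u_1=-E_2,\qquad \dot u_2=E_1.\tag{2.6}$$

## 3. A positive quadratic form

Since $u$ is odd, in Sections 3 and 4 all integrals and norms are taken over $(0,\infty)$. For $v\in H^1_0(0,\infty)$, Cauchy–Schwarz gives
$$|v(x)|^2\le x\|v'\|^2.\tag{3.1}$$
Set
$$\psi=bp^2,\qquad \kappa=\frac{\varepsilon}{18(1+\varepsilon)} .$$
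Given a smooth weight $\varphi$ with $\varphi(0)=0$, define
$$Sf=\varphi f'+\tfrac12\varphi'f,\qquad M_1=S-\kappa\psi,\qquad M_2=S+\kappa\psi,$$
and
$$B_\varphi(u)=\sum_{j=1}^2\int\Big[\varphi'(u_j')^2+\tfrac12\varphi''u_ju_j'-\tfrac12\varphi U_j'u_j^2+(-1)^j\kappa\big(\psi (u_j')^2+\psi'u_ju_j'+\psi U_ju_j^2\big)\Big].\tag{3.2}$$
For $u\in C_c^\infty(0,\infty)$, integration by parts gives $B_\varphi(u)=\sum_j\int (L_ju_j)(M_ju_j)$.

Take first $\varphi_0=(x-p)/p^2$. We have $\varphi_0=x+g$ with $g=-(x\coth x)'$. The function $g$ is smooth and bounded, $g(0)=0$, and $|g'|+|g''|\le Ce^{-x}$. In particular, $B_{\varphi_0}$ is continuous on $H^1_0$. Since $b$ decreases,
$$b(x)^2\big(x-p(x)\big)=b(x)^2\int_0^xp^2\le\int_0^xb^2p^2=\tfrac13p(x)^3 .$$
Therefore
$$\varphi_0'=1-\frac{2b^2(x-p)}{p^3}\ge\frac13,\qquad \varphi_0\ge\frac x3\ge\frac p3.\tag{3.3}$$

**Lemma 1.** *There is $c_0>0$ such that $B_{\varphi_0}(v)\ge c_0\|v'\|^2$ for all $v\in H^1_0((0,\infty);\mathbb R^2)$.*

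*Proof.* By density it suffices to consider test functions. For scalar $f\in C_c^\infty(0,\infty)$, write $f=py$ and $Df=py'$. Since $p''=-2b^2p$, we have $(L_2-1)f=-p^{-1}(p^2y')'$. So for every smooth $k$,
$$\int (L_2f)\,pk=\int f\,pk+\int p^2y'k'.\tag{3.4}$$
We make three choices of $k$.

The choice $k=y$ gives
$$\|f'\|^2-2\int b^2f^2=\|Df\|^2.\tag{3.5}$$

Next, $(\varphi_0p^2)'=p^2$ gives $Sf=pk$ with $k=\varphi_0y'+\frac12y$. Also $fSf=\frac12(\varphi_0f^2)'$ has integral zero. Hence
$$\int (L_2f)Sf=\int p^2\Big(\varphi_0'(y')^2+\tfrac12\varphi_0\big((y')^2\big)'+\tfrac12(y')^2\Big)=\int\varphi_0'(Df)^2\ge\tfrac13\|Df\|^2.\tag{3.6}$$
The last two terms of the middle integral cancel on integrating by parts, again because $(\varphi_0p^2)'=p^2$. By (3.3), the additional potential in $L_1$ contributes
$$\int2\varepsilon b\,fSf=\varepsilon\int bp\,\varphi_0f^2\ge\frac\varepsilon3\int\psi f^2.\tag{3.7}$$

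Finally, $k=\psi y$ gives
$$\int(L_2f)\psi f=\int\big(\psi f^2+\psi(Df)^2+\psi'fDf\big).$$
We have $\psi\le1$ and $|\psi'|=bp\,|2b^2-p^2|\le2\sqrt\psi$. Thus $|\psi'fDf|\le\frac12\psi f^2+2(Df)^2$, and
$$\Big|\int(L_2f)\psi f-\int\psi f^2\Big|\le\tfrac12\int\psi f^2+3\|Df\|^2.\tag{3.8}$$

Apply (3.6) and (3.8) to $v_1$ and $v_2$, and (3.7) to $v_1$. By the choice of $\kappa$,
$$\begin{aligned}B_{\varphi_0}(v)&\ge\Big(\frac13-3\kappa\Big)\|Dv\|^2+\Big(\frac\varepsilon3-\frac{3\kappa}2-2\varepsilon\kappa\Big)\int\psi v_1^2+\frac\kappa2\int\psi v_2^2\\&\ge\frac\kappa2\Big(\|Dv\|^2+\int\psi|v|^2\Big).\end{aligned}$$
To conclude, use (3.5), then (3.1) on $(0,\frac12)$ and $b^2\le C\psi$ on $[\frac12,\infty)$:
$$\|v'\|^2=\|Dv\|^2+2\int b^2|v|^2\le\|Dv\|^2+\tfrac14\|v'\|^2+C\int\psi|v|^2 .\qquad\square$$

We now make the weight bounded. For $0<a\le\frac18$, put
$$\varphi_a=\frac{1-e^{-2ax}}{2a}+g .$$
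Then $\varphi_a(0)=0$ and, uniformly in $a$,
$$|\varphi_a-\varphi_0|\le ax^2,\qquad |\varphi_a'|+|\varphi_a''|+b|\varphi_a|+\psi+|\psi'|\le Ce^{-2ax}.\tag{3.9}$$

**Lemma 2.** *There is $a_0\in(0,\frac18]$ such that, for $0<a\le a_0$, $u\in H_0^1$ and $v=e^{-ax}u$,*
$$B_{\varphi_a}(u)\ge\tfrac12c_0\|v'\|^2 .$$

*Proof.* For $0\le a\le\frac18$, write the integrand of $B_{\varphi_a}(u)$ as
$$e^{-2ax}\,u'\cdot(u'-au)+R_a(x;u,u').$$
The quadratic form $R_a(x;\cdot)$ is the integrand of (3.2) with $\varphi',\varphi'',\varphi$ replaced by $g',g'',\varphi_a$. The coefficients of $R_0$ are $O((1+x)e^{-x})$, and those of $R_a-R_0$ are $O(ax^2e^{-x})$.

Substitute $(u,u')=e^{ax}(v,v'+av)$. Since $\int v\cdot v'=0$,
$$B_{\varphi_a}(u)=\|v'\|^2+\int e^{2ax}R_a(x;v,v'+av),\qquad B_{\varphi_0}(v)=\|v'\|^2+\int R_0(x;v,v').$$
Using $e^{2ax}-1\le2axe^{x/4}$ and then (3.1), we get
$$|B_{\varphi_a}(u)-B_{\varphi_0}(v)|\le Ca\int e^{-x/2}\big(|v|^2+|v'|^2\big)\le Ca\|v'\|^2 .$$
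Now apply Lemma 1 and take $a_0$ small. $\square$

## 4. The monotonicity formula

**Proposition 3.** *Let $0<a\le a_0$ and $\varphi=\varphi_a$. There is $\eta_a\in(0,1]$ such that, along every solution $m\in C(J;\mathcal M_{\rm sym})$ with $|m-m_0|\le\eta_a$, the functional*
$$I=\int u_1M_2u_2=\int\Big(\tfrac12\varphi_a(u_1u_2'-u_2u_1')+\kappa\psi\,u_1u_2\Big)$$
*is $C^1$ in time and satisfies*
$$-\dot I\ge\tfrac14c_0\,\|(e^{-ax}u)'\|^2.\tag{4.1}$$

*Proof.* We have $u\in C_tH^2\cap C^1_tL^2$. The operators $M_j$ are bounded from $H^1$ to $L^2$, and $\int fM_2k=-\int kM_1f$ for $f,k\in H^1_0$. Taking difference quotients and using (2.6), we find
$$-\dot I=\int\big(\dot u_2M_1u_1-\dot u_1M_2u_2\big)=\int E\cdot(\varphi u'+\Gamma u),$$
where $\Gamma=\operatorname{diag}\big(\frac12\varphi'-\kappa\psi,\ \frac12\varphi'+\kappa\psi\big)$.

Insert $E=H_u-(H_q)'$ and integrate by parts, using
$$H_u\cdot u'+H_q\cdot u''=\frac{d}{dx}\big[H(x,u,u')\big]-H_x .$$
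There are no boundary terms, because $u\in H^2$, $\varphi$ is bounded, $u(t,0)=0$ and $\varphi(0)=0$. The result is
$$-\dot I=\int\Big[\varphi'\,(u'\cdot H_q-H)-\varphi H_x+\Gamma u\cdot H_u+(\Gamma u)'\cdot H_q\Big].\tag{4.2}$$

This expression is linear in $H$. The quadratic part of (2.3) contributes exactly $B_\varphi(u)$. By (2.4) and (3.9), the contribution of $N$ is at most $C\int e^{-2ax}|u|(|u|^2+|u'|^2)$ in absolute value. With $v=e^{-ax}u$, Lemma 2 therefore gives
$$-\dot I\ge\tfrac12c_0\|v'\|^2-C\int|u|\big(|v|^2+|v'|^2\big).\tag{4.3}$$
One more integration by parts gives
$$\int|u||v|^2=\int e^{ax}|v|^3=-\frac3a\int|u|\,v\cdot v'\le\frac3a\Big(\int|u||v|^2\Big)^{1/2}\Big(\int|u||v'|^2\Big)^{1/2},$$
so
$$\int|u||v|^2\le 9a^{-2}\|u\|_\infty\|v'\|^2.\tag{4.4}$$
The error in (4.3) is thus at most $Ca^{-2}\eta_a\|v'\|^2$. Choose $\eta_a$ so that $Ca^{-2}\eta_a\le c_0/4$. $\square$

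## 5. Proof of the theorem

From now on, integrals and norms are over $\mathbb R$ unless indicated. We need the following statement about the Cauchy problem. Its proof, in Section 6, is independent of Proposition 3.

**Proposition 4.** *Solutions of (1.1) are determined by their initial data. There are $\delta_1,C_1>0$ such that every $m^{\rm in}\in\mathcal M_{\rm sym}$ with $\delta=\|m^{\rm in}-m_0\|_{H^1}<\delta_1$ gives a solution $m\in C(\mathbb R;\mathcal M_{\rm sym})$ with $\sup_t\|m(t)-m_0\|_{H^1}\le C_1\delta$.*

Take $a=\min(a_0,\frac1{2A})$ and $\delta_0=\min(\delta_1,\eta_a/C_1)$. Since $\|f\|_\infty\le\|f\|_{H^1}$, Proposition 3 applies for all time. Since $\varphi_a$ is bounded, $|I(t)|\le C_a\delta^2$. Integrating (4.1) gives, with $v=e^{-ax}u$,
$$\int_{\mathbb R}\|v'(t)\|_{L^2(0,\infty)}^2\,dt\le C_a\delta^2 .$$
For $x>0$ we have $b_A\le2e^{-2ax}$. Hence, by (3.1),
$$\int_0^\infty b_A^2\big(|u|^2+|u'|^2\big)\le C\int_0^\infty e^{-2ax}\big(|v|^2+|v'|^2\big)\le C_a\|v'\|_{L^2(0,\infty)}^2 .$$
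Together with (2.2) and parity, this proves (1.2).

Finally, $m_t=(m\times m')'+m\times(h-m'')$ is bounded in $H^{-1}$, and $m-m_0$ is bounded in $H^1$. So $t\mapsto\|b_A(m(t)-m_0)\|^2$ is Lipschitz. It is also integrable, so it tends to zero as $t\to\pm\infty$. The inequality $\|f\|_\infty^2\le\|f\|\|f'\|$, applied to $f=b_A(m-m_0)$, gives locally uniform convergence. $\square$

## 6. Proof of Proposition 4

We use the standard parabolic regularization (compare [DW]). As in [IMS], the $H^2$ bound comes from a modified energy. For Schrödinger maps, ours reduces to the classical conserved quantity $\|m''\|^2-\frac54\|m'\|_{L^4}^4$.

Let $\nabla f=f'-\varepsilon\,e_1\times f$. This twisted derivative is also used in [LWZ]. It satisfies
$$(f\cdot k)'=\nabla f\cdot k+f\cdot\nabla k,\qquad \nabla(f\times k)=\nabla f\times k+f\times\nabla k .$$
Put $K=\operatorname{diag}(0,\varepsilon^2,1+\varepsilon^2)$ and $X=\nabla m$, so that $X\perp m$. Then
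$$h=\nabla^2m+Km,\qquad \rho=\tfrac12\big(|X|^2-m\cdot Km+1\big),\qquad h\cdot m=1-2\rho .$$
The tangential part of $h$ is therefore
$$\tau=h+(2\rho-1)m=m''-2\varepsilon\,e_1\times m'+2\rho\, m-(m_1,m_2,0).\tag{6.1}$$
Let $\mathcal W$ be the class of sphere-valued maps such that, locally in time, $m-m_0$ is bounded in $H^2$ and Lipschitz in $L^2$. It contains all solutions.

**Step 1: uniqueness in $\mathcal W$.** Let $m,\tilde m\in\mathcal W$ satisfy (1.1), and put $d=m-\tilde m$ and $\tilde X=\nabla\tilde m$. Since $h$ is linear, $d_t=m\times h(d)+d\times h(\tilde m)$. One integration by parts gives
$$\tfrac12\tfrac{d}{dt}\|d\|^2=\int d\cdot(X\times\tilde X)+\int d\cdot(m\times Kd).$$
Since $\tilde X\cdot m=\tilde X\cdot d$, we can write $\tilde X=Y+(\tilde X\cdot d)m$ with $Y\perp m$. Then $X\times Y$ is parallel to $m$, and $d\cdot m=\frac12|d|^2$. Hence
$$|d\cdot(X\times\tilde X)|\le\tfrac32|X||\tilde X||d|^2 .$$
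Both $X$ and $\tilde X$ are bounded on compact time intervals, so Gronwall's inequality gives uniqueness.

**Step 2: the damped flow.** For $0<\nu\le1$ and small $\delta$, consider
$$m_t=m\times\tau+\nu\tau,\qquad m(0)=m^{\rm in}.\tag{6.2}$$
The stereographic coordinate $z=(m_3+im_1)/(1+m_2)$ turns $m\times$ into multiplication by $i$. So (6.2) becomes the semilinear parabolic equation
$$z_t=(\nu+i)\big(z''+G(z,z')\big),$$
with $G$ smooth on $\mathbb C^2$. The wall becomes the stationary solution $z_0=\tanh(x/2)$.

In the equation for $\zeta=z-z_0$, the nonlinearity $G(z_0+\zeta,z_0'+\zeta')-G(z_0,z_0')$ is Lipschitz on bounded sets from $H^s$ to $H^{s-1}$, for every $s\ge2$. Also, for $\sigma\ge0$,
$$\|e^{t(\nu+i)\partial_x^2}\|_{H^{s-1}\to H^{s-1+\sigma}}\le C_{\nu,\sigma}(1+t^{-\sigma/2}).$$
With $\sigma=1$, the contraction principle gives a unique local solution $\zeta\in C_tH^2$, which continues as long as $\|\zeta\|_{H^2}$ stays bounded. With $\sigma=\frac32$, repeated use of Duhamel's formula gives $\zeta\in C^1_tH^s$ for all $s$ when $t>0$. The equation is invariant under $m(x)\mapsto(-m_1,m_2,-m_3)(-x)$, so $m(t)\in\mathcal M_{\rm sym}$.

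If $|m-m_0|\le1$, then $m$ stays at distance at least $\sqrt2-1$ from the pole $-e_2$. In that case a bound for $\|m-m_0\|_{H^2}$ suffices for continuation.

**Step 3: the $H^1$ bound.** Let $f\in H^1$ be odd. By (3.5) and density, $\int((f')^2+U_jf^2)\ge\|f\|^2$. The same integral is also at least $\|f'\|^2-\|f\|^2$, hence at least $\frac13\|f\|_{H^1}^2$. By (2.2)–(2.4), there is $\eta\in(0,1]$ such that
$$\int H(x,u,u')\,dx\simeq\|m-m_0\|_{H^1}^2\qquad\text{if }m\in\mathcal M_{\rm sym},\ \|m-m_0\|_{H^1}\le\eta .$$
Along (6.2), formula (2.5) gives
$$\frac d{dt}\int H=-\int h\cdot m_t=-\nu\|\tau\|^2\le0 .$$
By continuity in time, there is $C_1\ge1$, independent of $\nu$, such that
$$\|m(t)-m_0\|_{H^1}\le C_1\delta\qquad\text{whenever }C_1\delta<\eta.\tag{6.3}$$
We assume $C_1\delta<\eta$ from now on.

**Step 4: the $H^2$ bound.** By (6.3), the norms $\|m'\|$, $\|m_1\|$ and $\|m_2\|$ are bounded. So (6.1) gives
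$$\|\tau-m''\|+\|\rho\|+\|X\|_\infty\le C(1+\|m'\|_\infty)\le C(1+\|m''\|^{1/2}).$$
For a large constant $C_2$ it follows that
$$F:=\|\tau\|^2-\|\rho\|^2+C_2\simeq1+\|m''\|^2,\qquad \|\tau\|^2+\|X\|_\infty^2\le CF .$$

We compute $\dot F$ for $t>0$. From (6.1) and (6.2),
$$\tau\cdot\tau_t=\tau\cdot(\nabla^2m_t+Km_t)+\nu(2\rho-1)|\tau|^2,\qquad \nabla m_t=X\times\tau+m\times\nabla\tau+\nu\nabla\tau .$$
Since $X$ and $\tau$ are tangent, $X\times\tau=-\big(X\cdot(m\times\tau)\big)m$ and $m\cdot\nabla\tau=-X\cdot\tau$. With
$$Q=\int(X\cdot\tau)\,\big(X\cdot(m\times\tau)\big),$$
an integration by parts yields
$$\tfrac12\tfrac d{dt}\|\tau\|^2=-Q-\nu\|\nabla\tau\|^2+\int\tau\cdot Km_t+\nu\int(2\rho-1)|\tau|^2.\tag{6.4}$$
Differentiating $\rho$ gives
$$\rho_t=(X\cdot m_t)'-\nu|\tau|^2,\qquad \rho'=X\cdot\tau-r,$$
where $r=Km\cdot(X+m')=2Km\cdot m'-\varepsilon m_2m_3$ satisfies $\|r\|\le C$. Hence
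$$\tfrac12\tfrac d{dt}\|\rho\|^2=-Q+\int r\,X\cdot m_t-\nu\int\big((X\cdot\tau)^2+\rho|\tau|^2\big).\tag{6.5}$$

The term $Q$ cancels when (6.5) is subtracted from (6.4). Using $|m_t|\le2|\tau|$ and $|X|^2+|\rho|\le C(1+|m'|^2)$, we obtain
$$\tfrac12\dot F\le-\nu\|\nabla\tau\|^2+CF+C\nu\|m'\|^2\|\tau\|_\infty^2 .$$
Since $\|\tau\|_\infty^2\le\|\tau\|\|\nabla\tau\|$, Young's inequality gives $\dot F\le CF$, uniformly in $\nu$.

Thus the solution $m^\nu$ of (6.2) exists for all $t\ge0$, and $m^\nu-m_0$ is bounded in $H^2$ on bounded time intervals, uniformly in $\nu$. In particular, $X$ and $\rho$ are uniformly bounded for $0\le t\le1$. Then (6.4) gives
$$\|\tau(t)\|^2\le\|\tau(0)\|^2+C't\qquad(0\le t\le1),\tag{6.6}$$
where $C'$ depends on $m^{\rm in}$ but not on $\nu$.

**Step 5: the limit $\nu\to0$.** On each $[0,T]$, the maps $m^\nu-m_0$ are uniformly bounded in $H^2$ and uniformly Lipschitz in $L^2$. By interpolation and Arzelà–Ascoli, a subsequence converges in $C([0,T];C^1[-R,R])$ for all $T$ and $R$, and weakly in $H^2$ at each time. By (6.1), $\tau^\nu(t)\rightharpoonup\tau(t)$ in $L^2$ for each $t$. So the limit $m$ lies in $\mathcal W$, is symmetric, and satisfies (1.1), (6.3) and (6.6).

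It remains to prove continuity in $H^2$. As $t\downarrow0$, the difference $m(t)-m(0)$ tends to zero in $H^1\cap W^{1,\infty}$ by interpolation, and weakly in $H^2$. By (6.1), $\tau-m''$ converges strongly in $L^2$ and $\tau(t)\rightharpoonup\tau(0)$. By (6.6), the latter convergence is also strong. Hence $m(t)-m(0)\to0$ in $H^2$.

Equation (1.1) is invariant under $m(t)\mapsto(-m_1,m_2,m_3)(-t)$, which fixes $m_0$ and preserves $\mathcal M_{\rm sym}$. This extends $m$ to $t\le0$ with the same properties, so $m$ is continuous in $\mathcal M$ at $t=0$.

Finally, let $\delta<\delta_1:=\eta/C_1^2$. By (6.3), the whole construction applies with datum $m(t_0)$, for any $t_0\in\mathbb R$. By Step 1 it reproduces $m(t_0+\cdot)$. Thus $m$ is continuous in $\mathcal M$ at every $t_0$. This proves Proposition 4 and completes the proof of the theorem. $\square$
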